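\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Optimal detection of entanglement depth by Bragg scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entanglement depth that can be certified by the light scattered from a chain of $N$ spins at $K$ wave vectors of its Fourier grid. With weak depolarizing noise $p$ on every spin, the largest such depth is of order $\min\{N,K/p^3\}$. It is attained by closed-form witnesses in which the phase between two pump lasers is chirped with the wave vector. These witnesses can certify almost the whole chain at a noise level independent of $N$. No criterion based on the same data scales better, because the structure factors of every noisy state are reproduced exactly by a state of depth $O(K/p^3)$.
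\end{abstract}


\maketitle

The entanglement depth, which counts how many particles must be entangled with each other in order to prepare a state, is a standard benchmark of many-body experiments \cite{SM,Luecke}. When the particles cannot be addressed one by one, it has to be inferred from collective signals. Witnesses built from static structure factors were introduced in Ref.~\cite{Krammer}, and Macchiavello and Morigi showed how to read them from the intensity of Bragg-scattered light \cite{MM}. Such tests of separability have been made quantitative \cite{Cramer}, optimized by semidefinite programming \cite{Frerot} and extended to field fluctuations \cite{Rosario}. Bounds on the depth follow from the squeezing of a collective spin \cite{SM,Luecke,planar}, from variances of nonsymmetric collective operators \cite{Marty}, and from the quantum Fisher information at a given wave vector \cite{Fisher}. Multimode squeezing has been used to detect entanglement among addressable modes \cite{Fadel,vanLoock}. Noise is a serious obstacle. If each spin is depolarized with probability $p$, the Fisher information per spin is $O(1/p)$ \cite{Demkowicz}, and so is the depth it certifies, however long the chain. In this paper we show that combining $K$ scattering directions multiplies the detectable depth by $K$, so that the setup of Ref.~\cite{MM} can certify almost the whole chain at constant noise. In addition, we prove that the resulting scaling in $K$ and $p$ is optimal. To our knowledge, such a limit was not known even for one wave vector.

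We start by recalling what the experiment measures. Spins $1/2$ with Pauli operators $\sigma_j^\alpha$ sit at the positions $j=1,\ldots,N$, in units of the lattice spacing. The structure factor matrix, including its on-site terms, is
\begin{equation}
S^{\alpha\beta}(q)=\frac1N\sum_{j,l}\ee^{-\ii q(j-l)}\langle\sigma_j^\alpha\sigma_l^\beta\rangle\,.
\end{equation}
Wave vectors are always taken from the Fourier grid $2\pi\mathbb Z/N$, modulo $2\pi$. In the pump-probe scheme of Ref.~\cite{MM}, the intensity in linear response is a quadratic form in $S(q)$, whose coefficients are set by two pump lasers and by a global spin rotation. For equal pump amplitudes and phases $\pm\phi$ it is proportional to $I(q,\phi)={\bf e}^TS(q){\bf e}$, with ${\bf e}=(\cos\phi,\sin\phi,0)^T$. We also assume that the magnetization $\sum_j\langle\bm\sigma_j\rangle/N$ is known, and call its $z$ component $m\ge0$.

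A state is $k$-producible if it is a mixture of products over groups of at most $k$ spins, which need not be neighbors. Its depth is the smallest such $k$. The depth certified by a set of data is the smallest depth of a state having these data. We write $\mathcal D_t$ for independent depolarization of all spins, which multiplies Bloch vectors by $t$. Let $k^*(N,K,p)$ be the largest depth certified by the magnetization and $K$ matrices $S(q)$ of $\mathcal D_{1-p}(\rho)$, optimized over the state $\rho$ and the wave vectors. Below, $c_1$, $c_2$, $p_0$ and the constants in $O(\cdot)$ are universal. Matrix inequalities refer to the semidefinite order, and $\|\cdot\|$ is the operator norm.

The witnesses are as follows. For $N=KM$ with integer $M$, choose
\begin{equation}
q_a=\frac{2\pi a}{K}\,,\qquad \phi_a=\frac{\pi(K+1)a^2}{2K}\,,
\end{equation}
with $a=0,\ldots,K-1$, and define
\begin{equation}
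\xi=\frac1K\sum_a I(q_a,\phi_a)\,,\quad
\zeta=\frac1K\sum_aS^{zz}(q_a)-Mm^2 .
\end{equation}
We will show that every $k$-producible state satisfies, with $\kappa=k/K$,
\begin{eqnarray}
\xi&\ge&(1-\kappa)\,m\,,\label{W1}\\
\sqrt{2\xi\,[1+\kappa(1-m)]}&\ge&2m-1-\xi\,,\label{W2}\\
4\xi+\zeta&\ge&\frac{m-\xi}{100\,\kappa^{1/3}}\quad(\kappa\ge1)\,.\label{W3}
\end{eqnarray}
No assumption on the noise enters here. For small $\xi$ and $1-m$, Eq.~\eqref{W2} gives $k\gtrsim K/[2\xi(1-m)]$, which is $K$ times the asymptotic bound of S{\o}rensen and M{\o}lmer \cite{SM}. For example, $\xi=0.1$ and $m=0.95$ certify $k\ge44K$. Equation~\eqref{W3} gains the same factor over the scaling of the planar squeezing criterion \cite{planar}.

The converse holds for every $N$, every $0<p\le1$, every state $\rho$ and every set of $K$ grid wave vectors. \emph{There is a state of depth at most $c_2K/p^3$ that has exactly the same single-spin states as $\mathcal D_{1-p}(\rho)$, and exactly the same matrices $S(q)$ at these wave vectors.} Together with explicit states that violate the witnesses, this gives
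\begin{equation}
c_1\min\Big\{N,\frac{K}{p^3}\Big\}\le k^*(N,K,p)\le \min\Big\{N,\frac{c_2K}{p^3}\Big\}
\label{law}
\end{equation}
whenever $K$ divides $N$ and $0<p\le p_0$, where $c_1,p_0>0$. We derive in turn the witnesses, the states and the converse.

In order to derive the witnesses, note that $\ee^{\ii q_aj}$ depends only on $c=j\bmod K$. The chain thus splits into $K$ sublattices, with collective spins $X_c=\sum_{j\equiv c}\sigma_j^x$ and similarly $Y_c$, $Z_c$. Let $v$ be the vector of the $2K$ operators $v_c=(X_c,Y_c)$. Then $N\xi=\langle v^T\Pi v\rangle$, where $\Pi$ is the projector with blocks
\begin{equation}
\Pi_{cc'}=\frac1K\sum_a\ee^{\ii q_a(c'-c)}
\begin{pmatrix}\cos\phi_a\\ \sin\phi_a\end{pmatrix}
\begin{pmatrix}\cos\phi_a\\ \sin\phi_a\end{pmatrix}^{\!T}.
\end{equation}
The sequence $\ee^{2\ii\phi_a}$ is even and $K$-periodic in $a$. Hence $\Pi=(1+T)/2$ is real, with
\begin{equation}
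T_{cc'}=T_{c'c}=\begin{pmatrix}{\rm Re}\,U&{\rm Im}\,U\\ {\rm Im}\,U&-{\rm Re}\,U\end{pmatrix}
\end{equation}
and $U=K^{-1}\sum_a\ee^{2\ii\phi_a+\ii q_a(c'-c)}$. The chirp is of the type introduced in Ref.~\cite{Chu}: the geometric sum $\sum_a\ee^{2\ii(\phi_{a+b}-\phi_a)}$ vanishes unless $b\equiv0$. Therefore $|U|^2=1/K$, that is, $T_{cc'}^2=1/K$ for all $c,c'$. Moreover, $T$ anticommutes with the symplectic form $J=\bigoplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $J\Pi J^T=1-\Pi$.

Covariances add over the factors of a product state and can only grow under mixing. It is therefore enough to study one group of $n\le k$ spins, to which $X_c,Y_c,Z_c$ now refer. Let $n_c$ of its spins lie on sublattice $c$, and let $\Gamma$ be the symmetrized covariance matrix of $v$. Put $z_c=\langle Z_c\rangle$ and
\begin{equation}
z=\sum_cz_c\,,\quad u=\tr\Pi\Gamma\,,\quad w=\sum_c\Var Z_c\,.
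\end{equation}
When summed over the groups and averaged over the mixture, $n$ and $z$ give $N$ and $Nm$, while $u$ and $w$ give at most $N\xi$ and $N\zeta$. The last bound holds because $N\zeta=\sum_c\langle(Z_c-Mm)^2\rangle$ for the whole chain.

For real numbers $x_c$, let $D_x$ be the diagonal matrix with entry $x_c$ on both components of $v_c$. It commutes with $J$. The uncertainty relation $\Gamma+\ii JD_z\ge0$ and the Cauchy-Schwarz inequality give, for any real matrix $B$,
\begin{equation}
[\tr(\Pi JD_zB)]^2\le u\,\tr(\Gamma BB^T)\,.
\label{CS}
\end{equation}
Choose first $B=\Pi JD_x\Pi$ with $x_c={\rm sgn}(z_c-z/K)$. Then $BB^T\le\Pi$, and
\begin{align*}
-\tr(\Pi JD_zB)&=\tfrac14\tr(D_zD_x-TD_zTD_x)\\
&=\tfrac12\sum_cx_c(z_c-z/K)\,,
\end{align*}
where we used $T_{cc'}^2=1/K$. We obtain
\begin{equation}
u\ge\frac12\sum_c|z_c-z/K|\,.
\label{spread}
\end{equation}
A group can thus be dark only if its polarization is spread evenly over all $K$ sublattices. The positive and the negative deviations in Eq.~\eqref{spread} each account for the whole right-hand side. For $\kappa\le1$ at least $K-k$ sublattices are empty, so the negative deviations give $u\ge(1-\kappa)z$. This proves Eq.~\eqref{W1}, which is trivial for $\kappa>1$. Since $z/K\le\kappa$, the positive deviations give, for every $\kappa$,
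\begin{equation}
\sum_c\min(z_c,\kappa)\ge z-u\,.
\label{cap}
\end{equation}

Next choose $B=D_xJ\Pi$ with $x_c=\min(1,\kappa/n_c)$. Then $BB^T\le D_x^2$ and $\tr(\Pi JD_zB)=-\sum_cx_cz_c$. With $d_c=n_c-z_c\ge0$ we have
\begin{equation*}
\tr\Gamma_{cc}\le n_c(n_c+2)-z_c^2\le2n_c(1+d_c)\,,
\end{equation*}
so that $x_c^2\tr\Gamma_{cc}\le2n_c+2\kappa d_c$. We also have $x_cz_c\ge\min(z_c,\kappa)-d_c$. Equations~\eqref{CS} and \eqref{cap} now yield
\begin{equation}
2z-n-u\le\sqrt{2u\,[n+\kappa(n-z)]}\,.
\end{equation}
Summing over the groups and the mixture with the Cauchy-Schwarz inequality proves Eq.~\eqref{W2}.

For Eq.~\eqref{W3} we need a planar uncertainty relation. Any collective spin obeys
\begin{equation}
(X-x_0)^2+(Z-z_0)^2\ge R^{2/3}/100
\label{planar}
\end{equation}
if $R=(x_0^2+z_0^2)^{1/2}\ge1/2$. The exponent is known \cite{He}, and we give a short proof with an explicit constant. After a rotation we can take $x_0=0$, $z_0=R$, and work in one irreducible representation. There $Y$ has the eigenvalues $-n,-n+2,\ldots,n$ for some integer $n\ge0$, and $Z+\ii X$ maps $|s-1\rangle$ to $\ell_s|s+1\rangle$ with $\ell_s^2=(n+1)^2-s^2$. For a normalized state $\psi$ put $\psi_s^\pm=(\psi_{s+1}\pm\psi_{s-1})/2$, where $s=-n-1,-n+1,\ldots,n+1$. The operator in Eq.~\eqref{planar} is half the anticommutator of $Z+\ii X-R$ with its adjoint, so its mean value is
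\begin{equation}
\mathcal E=\sum_s\left[(\ell_s-R)^2|\psi_s^+|^2+(\ell_s+R)^2|\psi_s^-|^2\right].
\end{equation}
The weights $\pi_s=|\psi^+_s|^2+|\psi^-_s|^2$ add up to one, and $\sum_s(\ell_s-R)^2\pi_s\le\mathcal E$. Each weight is at most $\max_y|\psi_y|^2$. This maximum is at most half the total variation of $|\psi_y|^2$, and hence at most $2\sum_s|\psi_s^+\psi_s^-|\le2\sqrt{\mathcal E}/R$. The condition $|\ell_s-R|<R^{1/3}/4$ confines $s^2$ to an interval of length $R^{4/3}$, so it holds for at most $R^{2/3}+2$ values of $s$. Treating these values and the others separately gives
\begin{equation}
1\le16\,\mathcal E R^{-2/3}+2(R^{2/3}+2)\sqrt{\mathcal E}/R\,.
\end{equation}
For $R\ge1/2$ this fails if $\mathcal E<R^{2/3}/100$, which proves Eq.~\eqref{planar}.

Now $u$ is the sum of the variances of the components of $\Pi v$. Take the component of $(\Pi v)_c$ along the eigenvector of $T_{cc}$ with eigenvalue $K^{-1/2}$. It equals $\frac12(1+K^{-1/2})(X_c'+A_c)$, where $X'_c$ is a transverse spin of sublattice $c$ and $A_c$ acts on the other sublattices. Hence
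\begin{equation}
4u+w\ge\sum_c\left[\Var(X_c'+A_c)+\Var Z_c\right].
\end{equation}
If $|z_c|\ge1/2$, we apply Eq.~\eqref{planar} in each eigenspace of $A_c$ and find that the bracket is at least $|z_c|^{2/3}/100$. If $|z_c|<1/2$, it is at least $|z_c|-z_c^2\ge|z_c|/2$, because $Z_c$ has integer eigenvalues. For $\kappa\ge1$ both bounds are at least $\min(z_c,\kappa)/(100\kappa^{1/3})$. Equation~\eqref{cap} then proves Eq.~\eqref{W3}.

We turn to states that violate these inequalities. They are obtained by writing squeezed light onto the spins, in the spirit of Ref.~\cite{Kuzmich}, with an error estimate that will also serve for the converse. Take a centered Gaussian state of one bosonic mode per spin, with quadratures $[x,y]=2\ii$ and covariance matrix $\gamma=1+\Delta$. In terms of the $2\times2$ blocks of $\Delta$, define
\begin{equation}
\delta=\max_{j,l}\|\Delta_{jl}\|\,,\qquad \nu=\max_j\tr(\Delta^2)_{jj}\,,
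\end{equation}
and suppose $\delta\le1/4$. Map each mode to its spin with the Kraus operators $|{\uparrow}\rangle\langle0|+|{\downarrow}\rangle\langle1|$ and $|{\downarrow}\rangle\langle n|$, $n\ge2$. We claim that the resulting Bloch vectors point along $z$, with $\langle\sigma_j^z\rangle\ge1-\frac12\tr\Delta_{jj}$, and that the covariance matrix of all the $\sigma_j^\alpha$ is
\begin{equation}
\gamma\oplus0+O(\delta+\delta\|\Delta\|+\nu)\,.
\label{round}
\end{equation}
Here $\gamma$ acts on the transverse components, and the error is in operator norm.

Indeed, in the Heisenberg picture $\sigma^x$, $\sigma^y$ and $\sigma^z$ become $\{x,|0\rangle\langle0|\}$, $\{y,|0\rangle\langle0|\}$ and $2|0\rangle\langle0|-1$. Their Weyl symbols are $4xf$, $4yf$ and $4f-1$, with $f=\ee^{-(x^2+y^2)/2}$. The transverse means and the transverse-longitudinal correlations vanish by parity. The bound on $\langle\sigma^z_j\rangle$ holds because the mean photon number is $\tr\Delta_{jj}/4$. Let $\Delta_{(jl)}$ be the restriction of $\Delta$ to two modes $j\ne l$, and introduce the vacuum probabilities $P_j=\det(1+\Delta_{jj}/2)^{-1/2}$ and $P_{jl}=\det(1+\Delta_{(jl)}/2)^{-1/2}$. Gaussian integration gives, for transverse $\alpha,\beta$,
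\begin{align}
\langle\sigma_j^\alpha\sigma_l^\beta\rangle&=-2P_{jl}\big[(1+\Delta_{(jl)}/2)^{-1}\big]_{jl}^{\alpha\beta}\,,\\
\Cov(\sigma_j^z,\sigma_l^z)&=4(P_{jl}-P_jP_l)\,.
\end{align}
Both expressions are smooth for $\|\Delta_{(jl)}\|\le1/2$. Expand them in $\Delta_{jl}$ at fixed diagonal blocks. The first is $A_j\Delta_{jl}A_l+O(\|\Delta_{jl}\|^2)$, where $A_j=P_j(1+\Delta_{jj}/2)^{-1}=1+O(\delta)$. The second is $O(\|\Delta_{jl}\|^2)$. The remainders have block row sums $O(\nu)$, and so have operator norm $O(\nu)$. Replacing the $A_j$ by one costs $O(\delta\|\Delta\|)$, and the diagonal blocks are correct up to $O(\delta)$. This proves Eq.~\eqref{round}.

Let $V:\mathbb R^{2K}\to\mathbb R^{2N}$ be the isometry that spreads each sublattice uniformly over its $M$ sites. For $0<s<1$ choose
\begin{equation}
\Delta=V\left[s\Pi+s^{-1}(1-\Pi)-1\right]V^T.
\label{state}
\end{equation}
This describes a pure Gaussian state, since $J\Pi J^T=1-\Pi$. It has $\|\Delta\|\le1/s$, $\delta\le1/(sM)$, $\nu\le2/(s^2M)$ and $\tr\Delta_{jj}\le1/(sM)$. The noise $\mathcal D_t$ maps $m$ to $tm$ and $\xi$ to $t^2\xi+1-t^2$, and acts on $\zeta$ in the same way as on $\xi$. For $sM\ge4$ the noisy spin state therefore has
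\begin{align}
&\xi\le s+2p+O\Big(\frac1{s^2M}\Big)\,,\qquad \zeta\le2p+O\Big(\frac1{s^2M}\Big)\,,\nonumber\\
&1-m\le p+\frac1{2sM}\,.\label{data}
\end{align}

Take $s=\max(p,M^{-1/3})$. If $s$ is below a small constant, then $4\xi+\zeta=O(s)$ and $m-\xi\ge1/2$. Equation~\eqref{W3} excludes $K$-producibility and forces $k\ge c_1K/s^3$, which is the lower bound in Eq.~\eqref{law}. For small $p_0$, the only remaining case is that of bounded $M$. There we take $s=1-\lambda$ with a small constant $\lambda$. Since $\|T_{cc'}\|=K^{-1/2}$, we now have $\delta=O(\lambda^2+\lambda/\sqrt K)$, $\|\Delta\|=O(\lambda)$, and both $\nu$ and $\tr\Delta_{jj}$ are $O(\lambda^2)$. Hence
\begin{equation*}
\xi/m\le1-\lambda+O(\lambda^2+\lambda/\sqrt K+p)\,.
\end{equation*}
For $K$ above a constant and small $p_0$, Eq.~\eqref{W1} gives $k\ge\lambda K/2$, which is proportional to $N$. For bounded $K$, $N$ is bounded too and $k^*\ge1$ suffices.

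The same states show what is possible at constant noise. With $s=M^{-1/3}$ and large $M$, the pair $(\xi,m)$ approaches $(1-t^2,t)$ uniformly in $K$, where $t=1-p$. At a fixed large $M$, Eq.~\eqref{W1} thus certifies a depth proportional to $N$ for any $p<(3-\sqrt5)/2\simeq0.38$. With $s=M^{-1/4}$ and $p\le1/M$, Eqs.~\eqref{W2} and \eqref{data} give
\begin{equation}
k\ge N\left[1-O(M^{-1/4})\right].
\label{full}
\end{equation}
Since $k\le N$, this also shows that the leading constant in Eq.~\eqref{W2} cannot be improved.

We now prove the converse. Enlarge the set of wave vectors to a set $Q=-Q$ with at most $2K$ elements, and put $\mu=|Q|/N$. Let $\epsilon=c_0p$, where $c_0\le1/4$ is a small constant fixed below. If $N<360K/\epsilon^3$, the noisy state itself has the required depth. We may therefore assume $\mu\le\epsilon^3/180$.

Let $F=(F_1,\ldots,F_N)$ be a real $3|Q|\times3N$ matrix whose rows are an orthonormal basis of the real plane waves in $Q$, for the three spin components. Its blocks obey $\sum_jF_jF_j^T=1$ and $F_j^TF_j=\mu$. For a state $\tau$, let $\Gamma(\tau)$ and $\mathcal M(\tau)$ be the symmetrized $3N\times3N$ matrices of covariances and of second moments of the $\sigma_j^\alpha$. Under $\mathcal D_t$ they change to $t^2\Gamma+1-t^2$ and $t^2\mathcal M+1-t^2$. For Bloch vectors ${\bf m}_j$, define $\Omega=\bigoplus_j\Omega({\bf m}_j)$, with $\Omega({\bf m})^{\alpha\beta}=\sum_\gamma\varepsilon_{\alpha\beta\gamma}m^\gamma$. Every state satisfies $\Gamma(\tau)+\ii\Omega\ge0$.

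The main step is to show that small groups can come close to any fluctuations allowed by this uncertainty relation. \emph{Let $|{\bf m}_j|\le1-\epsilon$, and let $\Gamma$ be real symmetric with $\Gamma+\ii\Omega\ge0$. Then there is a state $\tau$ of depth at most $5K/\epsilon^3$, with Bloch vectors ${\bf m}_j$, such that}
\begin{equation}
F\,\Gamma(\tau)F^T\le F\Gamma F^T+O(\epsilon)\,.
\label{main}
\end{equation}

To construct $\tau$ we first orient the spins. Write ${\bf m}_j=(1-\epsilon)\bar x_j\hat{\bf m}_j$, with unit vectors $\hat{\bf m}_j$ and $0\le\bar x_j\le1$. We use the Gram-Schmidt walk theorem \cite{BDGL}. It states that for vectors $b_j$ of norm at most one and any $\bar x\in[-1,1]^N$ there are random signs $x_j$ such that $\EE\exp[\theta\cdot\sum_j(x_j-\bar x_j)b_j]\le\exp(20|\theta|^2)$ for all $\theta$. In particular, the sum has zero mean and covariance at most $40$. Apply this to $b_j=(e_j\oplus\mu^{-1/2}F_j\hat{\bf m}_j)/\sqrt2$, where the $e_j$ are the standard basis of $\mathbb R^N$. The unit vectors ${\bf n}_j=x_j\hat{\bf m}_j$ then satisfy
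\begin{equation}
\EE x=\bar x\,,\quad\Cov x\le80\,,\quad\Cov\sum_jF_j{\bf n}_j\le80\mu\,.
\label{GS}
\end{equation}

Next we form $L=\lfloor\epsilon^3/\mu\rfloor$ groups. Cut the chain into segments of $L$ spins, the last one possibly shorter. Independently for each segment, and independently of the signs, send its spins to distinct groups uniformly at random. Every group has at most $\lceil N/L\rceil\le5K/\epsilon^3$ spins. The indicator vector $\chi$ of a given group has $\EE\chi_j=1/L$ and $\Cov\chi\le1/L$.

For this group let $G$ be the matrix with blocks $G_j=F_j({\bf n}_j',{\bf n}_j'')$, where $({\bf n}_j',{\bf n}_j'',{\bf n}_j)$ is a right-handed orthonormal frame. Put $\omega_j=F_j\Omega(\hat{\bf m}_j)F_j^T$. The commutator matrix $GJG^T$ of the group differs from its mean by
\begin{equation}
E=GJG^T-\frac{F\Omega F^T}{(1-\epsilon)L}=\sum_j\Big(\chi_jx_j-\frac{\bar x_j}L\Big)\omega_j\,.
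\end{equation}
The coefficients in this sum have zero mean and covariance matrix at most $1/L+80/L^2$. Since $\sum_j\omega_j^T\omega_j\le\mu$, we get $\EE E^TE\le81\mu/L$. Operator concavity of the square root gives $\EE|E|\le9\sqrt{\mu/L}$, where $|E|=(E^TE)^{1/2}$. Define
\begin{equation}
\Lambda=\frac{F\Gamma F^T+\epsilon}{L}+|E|+\epsilon\,GG^T.
\label{Lambda}
\end{equation}
Since $|E|+\ii E\ge0$ and $\|\Omega/(1-\epsilon)-\Omega\|\le\epsilon$, this matrix obeys $\Lambda+\ii GJG^T\ge0$.

We now find a Gaussian state of the group with $G\gamma G^T\le\Lambda$ and few excitations on each site. Put
\begin{equation*}
h=G^T\Lambda^{-1}G\,,\quad g=h(1+h)^{-1},
\end{equation*}
and let $h'=JhJ^T$, $g'=JgJ^T$. Equation~\eqref{Lambda} implies $\|h\|\le1/\epsilon$ and $\|h_{jj}\|\le\mu L/\epsilon\le\epsilon^2$. The uncertainty relation for $\Lambda$ says that $\|\Lambda^{-1/2}GJG^T\Lambda^{-1/2}\|\le1$, or equivalently $h^{1/2}h'h^{1/2}\le1$. It follows that $g^{1/2}(1+h')g^{1/2}\le1$, that is, $g+g'\le1$. The matrix $g'-g$ has norm below one and anticommutes with $J$. Therefore
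\begin{equation}
\gamma=(1+g'-g)(1-g'+g)^{-1}
\end{equation}
is positive and symplectic, and describes a pure Gaussian state. From $1+g'-g\le2(1+h)^{-1}$ we get $\gamma^{-1}\ge h$, and hence $G\gamma G^T\le\Lambda$. From $(1+h')^{-1}\le1-g'+g\le1+h$ we get $-2h\le\Delta\le2h'$. Thus $\Delta=H^{1/2}AH^{1/2}$, with $H=2(h+h')$ and $\|A\|\le1$. This gives
\begin{equation}
\|\Delta\|\le4/\epsilon\,,\qquad\delta\le4\epsilon^2,\qquad\nu\le32\epsilon\,,
\end{equation}
so the error in Eq.~\eqref{round} is $O(\epsilon)$.

Write this state onto the spins of the group, each in its own frame. The Bloch vectors are then $\eta_j{\bf n}_j$ with $1-4\epsilon^2\le\eta_j\le1$. Depolarize spin $j$ by the factor $(1-\epsilon)/\eta_j=1-\epsilon+O(\epsilon^2)$. Because the covariance matrix has norm $O(1/\epsilon)$, this raises it by at most $O(\epsilon)$. The group then contributes at most $\Lambda+O(\epsilon)\sum_j\chi_jF_jF_j^T$ to the collective covariance. Let $\tau$ be the product over the groups, averaged over the signs and the partition. Its Bloch vectors are $(1-\epsilon)\EE{\bf n}_j={\bf m}_j$. Summing Eq.~\eqref{Lambda} over the groups and using Eq.~\eqref{GS}, we find
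\begin{equation*}
F\,\Gamma(\tau)F^T\le F\Gamma F^T+9\sqrt{\mu L}+80\mu+O(\epsilon)\,,
\end{equation*}
which proves Eq.~\eqref{main}.

It remains to turn this inequality into an exact equality of the data. Split the noise as $1-p=t_1t_2t_3$, with $t_1=1-p/3$ and $t_3=1-\epsilon$, so that $t_2\le1-p/3$. The first part is used to remove large fluctuations by conditioning, an idea familiar from correlation rounding \cite{pinning}. The channel $\mathcal D_{t_1}$ is obtained by measuring each spin with probability $p/2$ along a uniformly random Pauli axis and keeping the measured spin. Hence $\mathcal D_{t_1}(\rho)=\EE\rho_o$, where $o$ is the measurement record. Let ${\bf s}_j$ be $6/p$ times the outcome times the unit vector of the axis, or zero if spin $j$ is not measured. The quantity $\bm\sigma_j-t_1{\bf s}_j$ has zero mean for every input state, so it is uncorrelated between different sites. For real vectors ${\bf f}_j$ we therefore have
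\begin{align*}
\EE\Var_{\rho_o}\sum_j{\bf f}_j\cdot\bm\sigma_j&\le\sum_j\EE\big\langle[{\bf f}_j\cdot(\bm\sigma_j-t_1{\bf s}_j)]^2\big\rangle\\
&\le(2+12/p)\sum_j|{\bf f}_j|^2,
\end{align*}
and so $\EE\,\Gamma(\rho_o)\le14/p$.

The second part of the noise pays for the error in Eq.~\eqref{main}. For each $o$, take $t_2$ times the Bloch vectors of $\rho_o$, together with $\Gamma=t_2^2\,\Gamma(\rho_o)+t_2(1-t_2)$. These satisfy the required uncertainty relation. Let $\tau_o$ be the resulting state, and put $\bar\tau=\EE\tau_o$ and $\bar\rho=\mathcal D_{t_1t_2}(\rho)$. The two states have the same Bloch vectors, and
\begin{equation*}
\mathcal M(\bar\rho)-\mathcal M(\bar\tau)=t_2^2\,\EE\Gamma(\rho_o)+1-t_2^2-\EE\Gamma(\tau_o)\,.
\end{equation*}
This matrix is at most $15/p$. By Eq.~\eqref{main}, its compression with $F$ is at least $1-t_2-O(\epsilon)$, which is positive once $c_0$ is small enough. The missing intensities $R_q=S_{\bar\rho}(q)-S_{\bar\tau}(q)$ thus obey
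\begin{equation}
0\le R_q\le15/p\qquad(q\in Q)\,,
\end{equation}
and $R_{-q}$ is the complex conjugate of $R_q$.

The third part of the noise supplies these intensities by means of a classical random spiral. Define
\begin{equation}
\Theta_q=\frac{t_3^2}{\epsilon^2}\Big(R_q+\frac1{N-|Q|}\sum_{q'\in Q}R_{q'}\Big)\,,
\end{equation}
so that $0\le\Theta_q\le30/(p\epsilon^2)$. Write its spectral decomposition as $\Theta_q=\sum_{r=1}^3{\bf u}_{qr}{\bf u}_{qr}^\dagger$. Draw $q\in Q$, $r$ and a phase $\varphi$ uniformly, and set
\begin{equation}
{\bf b}_j=\sqrt{6\mu}\;{\rm Re}\big(\ee^{\ii\varphi+\ii qj}{\bf u}_{qr}\big)\,.
\end{equation}
These are valid Bloch vectors, because $|{\bf b}_j|^2\le180\mu/(p\epsilon^2)\le1$. They have zero mean and
\begin{equation*}
\EE\,{\bf b}_j{\bf b}_l^T=\frac1N\sum_{q\in Q}\ee^{\ii q(j-l)}\Theta_q\,.
\end{equation*}
Now replace each spin $j$ of $\bar\tau$, independently with probability $\epsilon$, by the state with Bloch vector ${\bf b}_j$. This is a mixture of product channels and cannot increase the depth. It acts on Bloch vectors as $\mathcal D_{t_3}$ does. Compared with $\mathcal D_{t_3}$, it adds $\epsilon^2\EE\,{\bf b}_j{\bf b}_l^T$ to the correlations of the spins $j\neq l$. It therefore adds
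\begin{equation}
\epsilon^2\Big(\Theta_q-\frac1N\sum_{q'\in Q}\Theta_{q'}\Big)=t_3^2R_q
\end{equation}
to $S(q)$. This is exactly the difference between the structure factors of $\mathcal D_{t_3}(\bar\rho)=\mathcal D_{1-p}(\rho)$ and of $\mathcal D_{t_3}(\bar\tau)$. The converse, and with it Eq.~\eqref{law}, is proved with $c_2=360/c_0^3$.

In summary, a quadratic chirp of the pump phase turns the Bragg-scattering scheme of Ref.~\cite{MM} into a detector of entanglement depth with optimal scaling. At fixed noise, structure factors at a bounded number of wave vectors cannot certify a depth that grows with $N$. An extensive depth requires a number of wave vectors of order $p^3N$, and this number is sufficient. For $K=1$, Eq.~\eqref{law} shows that planar squeezing has the best noise scaling among all criteria based on the first and second moments of a collective spin.

The inequalities \eqref{W1} and \eqref{W2} are the ones suited to experiments. They need only the magnetization and the mean intensity $\xi$, so the index $a$ can be drawn at random in each run. With weak pulses and a calibrated collection efficiency, the number of photon counts needed for a given relative accuracy of $\xi$ is then independent of $N$ and $K$. The constants in Eqs.~\eqref{W3} and \eqref{law} have not been optimized, and we have not designed a laboratory protocol for preparing the states defined by Eq.~\eqref{state}. We conclude by noting that the converse concerns intensities on the Fourier grid. It does not cover wave vectors off this grid or higher-order correlations of the scattered field, which could give access to a larger depth.

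\end{document}
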